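# Global solutions for thermal compositional flow in porous media with any number of phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence of weak solutions, for arbitrary data of finite energy and entropy, for non-isothermal Darcy flow of $N$ components in $M$ compressible phases. Phases may appear and disappear, relative permeabilities may vanish at any rate, and each phase carries degenerate cross-diffusion. We also prove weak–strong uniqueness. The method gives existence for incompressible flow of three or more phases with nonlinear relative permeabilities, without the total differential condition.

## 1. Introduction

In the thermal compositional model, each fluid phase moves by Darcy's law, the components diffuse within the phases, and local thermodynamic equilibrium decides which phases are present. It is the standard model of geothermal and reservoir simulation [2]. To our knowledge, the best previous results are the following.

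* **Two immiscible phases.** Existence is classical [3, 4]. Non-isothermal flow is treated in [5], and a 2025 extension to compressible phases is reported in [1].
* **Three or more immiscible phases.** Fabrie and Saad [6] need the total differential condition, an algebraic constraint on the data that produces a global pressure. Shelukhin [7] needs a triangular capillary diffusion tensor. Cancès, Gallouët and Monsaingeon [8] avoid such constraints, but only for linear relative permeabilities. They note that their method does not reach the convex ones used in engineering.
* **Equilibrium mass exchange.** Jurak, Radišić and Žgaljić Keko [9] treat two phases and two components at constant temperature, with low solubility and a liquid phase that never vanishes.
* **Heat and cross-diffusion.** Daus, Milišić and Zamponi [1] consider one multicomponent liquid and air at constant pressure, with a dynamic capillary term that regularizes the saturation. They prove weak sequential stability of smooth solutions, but not existence.

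We prove three results, stated precisely in Section 4.

1. Global existence for the thermal compositional model, for all $M$ and $N$ and any pattern of miscibility (Theorem 1).
2. Weak–strong uniqueness for these solutions (Theorem 2).
3. Global existence for $M$ incompressible immiscible phases with arbitrary continuous mobilities that vanish exactly when the phase is absent (Theorem 3).

The difficulty is that the entropy production controls $\nabla p_\alpha$ only where phase $\alpha$ is mobile. For $M\ge3$ it need not control the gradient of any saturation. Our main new tool, Lemma 2, replaces the global pressure by a function that locally depends only on the mobile phases. It also approximates the saturations uniformly by functions that ignore nearly absent phases.

We borrow the use of fugacities as unknowns from [10] and the regularized scheme in entropy variables from [11]. The entropy formulation, the radiation term and the relative energy method come from [12, 13].

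We consider a closed rigid medium, the usual static capillary law, and one thermodynamically stable equation of state for each phase. We do not treat wells, or the dynamic capillary term, Robin conditions and non-degenerate diffusion matrix of [1].

## 2. The model

### 2.1 Thermodynamics

Phase $\alpha\in\{1,\dots,M\}$, $M\ge2$, can contain the components in a set $I_\alpha\subset\{1,\dots,N\}$. Every component lies in some $I_\alpha$. The partial mass densities of the phase form a vector $\rho\in[0,\infty)^{I_\alpha}$, extended by zero, and $|\rho|=\sum_i\rho_i$. Saturations lie in $\Delta=\{s\in[0,1]^M:\sum s_\alpha=1\}$. Fix exponents
$$b\ge2,\qquad \gamma>\frac{b+1}{b-1}.\tag{1}$$

**(H1) Rock.** $\Omega\subset\mathbb R^3$ is a bounded Lipschitz domain. The porosity $\Phi(x)$ is measurable with values in a compact subset of $(0,1)$. The permeability $K(x)$ is measurable, symmetric, bounded and uniformly positive definite. The rock energy and entropy $e_r,\eta_r\in C^1(0,\infty)$ satisfy $e_r(0+)=0$, $c\le e_r'\le C(1+T^3)$ and $\eta_r'=e_r'/T$.

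**(H2) Phases.** With constants $R_i>0$, the free energy densities are
$$f_\alpha(\rho,T)=T\sum_iR_i\rho_i\log\rho_i+\tilde f_\alpha(\rho,T),\qquad \tilde f_\alpha\in C^2([0,\infty)^{I_\alpha}\times(0,\infty)).$$
They are stable: $\partial_T^2f_\alpha\le0$, and $(TR_i\delta_{ij}+\sqrt{\rho_i\rho_j}\,\partial_{ij}\tilde f_\alpha)_{i,j\in I_\alpha}$ is positive definite. The entropy $\eta_\alpha=-\partial_Tf_\alpha$, energy $e_\alpha=f_\alpha+T\eta_\alpha$ and pressure $p_\alpha=\rho\cdot\partial_\rho f_\alpha-f_\alpha$ satisfy
$$p_\alpha,e_\alpha\ge-C,\qquad |\rho|^\gamma+|e_\alpha|\le C(1+|p_\alpha|),\qquad |p_\alpha|\le C(1+|e_\alpha|),$$
$$|\eta_\alpha|\le C(1+|\rho|)\big(\log(2+|\rho|)+|\log T|\big).$$

**(H3) Capillarity.** The interfacial energy $\Pi$ is continuous and strongly convex on $\Delta$, and one of the following holds:

* (a) $\Pi(s)=\sum_\alpha\Pi_\alpha(s_\alpha)$ with each $\Pi_\alpha$ convex and continuous on $[0,1]$;
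* (b) $\Pi$ is $C^{1,1}$ near $\Delta$.

Case (a) includes Leverett's three-phase law and allows unbounded capillary pressures. For $p\in\mathbb R^M$ put
$$s(p)=\operatorname*{argmax}_{s\in\Delta}\,\big(s\cdot p-\Pi(s)\big).$$
By strong convexity this map is Lipschitz, and so is the maximizer over any closed convex subset of $\Delta$. For differentiable $\Pi$, coexisting phases obey the capillary law $p_\alpha-p_\beta=\partial_\alpha\Pi-\partial_\beta\Pi$.

A *state* is a point $Y=(a,T)$ of $\mathcal Y=[0,\infty)^N\times(0,\infty)$, where the $a_i$ are fugacities. Put
$$z_0=-1/T,\qquad z_i=R_i\log a_i,\qquad \mu_i=Tz_i\in[-\infty,\infty),$$
with $0\cdot\infty=0$. When all $a_i>0$ we identify $Y$ with $z\in\mathbb R^{N+1}$.

Since $\frac{d}{dt}(f_\alpha(t\rho,T)/t)=p_\alpha(t\rho,T)/t^2$, we have $f_\alpha\ge c|\rho|^\gamma-C$ locally uniformly in $T$. Moreover $f_\alpha$ is strictly convex in $\rho$, and $\partial_if_\alpha\to-\infty$ as $\rho_i\to0$. Hence $\mu\cdot\rho-f_\alpha(\rho,T)$ has a unique maximizer $\rho^\alpha(Y)$. It is locally bounded in $Y$ and characterized by
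$$a_i=\rho_i^\alpha\exp\big(1+\partial_i\tilde f_\alpha(\rho^\alpha,T)/(R_iT)\big),\qquad i\in I_\alpha.\tag{2}$$
Thus (2) defines a proper continuous bijection, so $\rho^\alpha$ is continuous on $\mathcal Y$. It is $C^1$ where $a>0$ by the implicit function theorem. The maximum value is $p_\alpha(Y):=p_\alpha(\rho^\alpha,T)$, which is therefore nondecreasing in each $a_i$.

Set $s(Y)=s(p(Y))$, and call phase $\alpha$ *present* if $s_\alpha>0$. The masses, energy and entropy per unit volume are
$$m_i=\Phi\sum_\alpha s_\alpha\rho_i^\alpha,\qquad E=\Phi\Big(\sum_\alpha s_\alpha e_\alpha+\Pi(s)\Big)+(1-\Phi)e_r,\qquad S=\Phi\sum_\alpha s_\alpha\eta_\alpha+(1-\Phi)\eta_r.$$
We write $u=(E,m_1,\dots,m_N)$.

Two states are *equivalent*, $Y\sim Y'$, if they have the same $T$, $s$ and $s_\alpha\rho^\alpha$ for all $\alpha$. A *state function* is a continuous function on $\mathcal Y$ that agrees on equivalent states. In the open set $\mathcal Y^\circ=\{m_i>0\text{ for all }i\}$, each equivalence class is a single point by (2).

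**Lemma 1.** *For all states $Y,Y'$,*
$$E'-TS'-\mu\cdot m'\ \ge\ E-TS-\mu\cdot m,\tag{3}$$
*with equality only if $Y\sim Y'$. In particular, $(m,S)=(m',S')$ implies $Y\sim Y'$.*

*Proof.* Concavity in $T$ and the definition of $\rho^\alpha$ give
$$e_\alpha'-T\eta_\alpha'-\mu\cdot\rho'^\alpha\ge f_\alpha(\rho'^\alpha,T)-\mu\cdot\rho'^\alpha\ge-p_\alpha(Y).$$
Also $\Pi(s')-s'\cdot p\ge\Pi(s)-s\cdot p$, and $e_r(T')-T\eta_r(T')$ has a strict minimum at $T'=T$. Adding these inequalities gives (3). Equality forces $T'=T$, $s'=s$, and $\rho'^\alpha=\rho^\alpha$ for present phases. For the last claim, apply (3) in both directions. ∎

By (3), $\Psi(z):=z\cdot u(z)+S(z)=\max_{Y'}(z\cdot u'+S')$. So $\Psi$ is convex on $\{z_0<0\}$ with the continuous subgradient $u$. Hence $\Psi\in C^1$ and $\nabla_z\Psi=u$.

### 2.2 The equations

Let $g$ be gravity and $h^\alpha=(e_\alpha+p_\alpha,\rho^\alpha)\in\mathbb R^{N+1}$. Let $\mathbf e_0,\dots,\mathbf e_N$ be the standard basis. The system is
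$$\partial_tm_i+\operatorname{div}F_i=r_i\quad(1\le i\le N),\qquad \partial_tE+\operatorname{div}F_0=g\cdot\sum_{i\ge1}F_i,\tag{4}$$
with zero normal fluxes on $\partial\Omega$, where
$$F=\sum_\alpha(h^\alpha v_\alpha+J^\alpha)-\mathbf e_0\,\kappa\nabla T,\qquad v_\alpha=-\lambda_\alpha K(\nabla p_\alpha-|\rho^\alpha|g),\qquad J^\alpha=-L^\alpha\nabla z.$$
The coefficients $\lambda_\alpha,\kappa,L^\alpha,r$ are state functions. In products such as $L^\alpha\nabla z$ and $z\cdot F$, terms containing a $z_i$ with $m_i=0$ are omitted; their coefficients vanish.

**(H4) Mobilities.** Each $\lambda_\alpha\ge0$ is bounded and vanishes when $s_\alpha=0$. One of the following holds.

* For every $\delta>0$ and every $\alpha$, $\inf\{\lambda_\alpha:s_\alpha\ge\delta\}>0$.
* (Residual saturations.) Case (H3a) holds, and $\inf\{\lambda_\alpha:s_\alpha\ge s^*_\alpha\}>0$ for all $\alpha$ and some $s^*\in\Delta$ with positive entries. Moreover, whenever $s_\alpha>0$ and $i\in I_\alpha$, some phase $\beta$ has $i\in I_\beta$ and $\lambda_\beta>0$.

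**(H5) Diffusion.** We have $c(1+T^b)\le\kappa\le C(1+T^b)$. The matrix $(L^\alpha_{ij})_{0\le i,j\le N}$ is symmetric and positive semidefinite, satisfies $\sum_{j\ge1}L^\alpha_{ij}=0$, and vanishes when $s_\alpha\rho^\alpha=0$. For $j\ge1$, $L^\alpha_{ij}=\Lambda^\alpha_{ij}\rho_j^\alpha$, where $\Lambda^\alpha$ is locally bounded on $\mathcal Y$ and is a state function on $\{s_\alpha\rho^\alpha\ne0\}$. On each compact subset of $\{s_\alpha>0\}$,
$$\sum_{j\ge1}(\rho_j^\alpha\xi_j)^2\le C\Big(\xi\cdot L^\alpha\xi+\xi_0^2+\Big(\sum_{j\ge1}\rho^\alpha_j\xi_j\Big)^2\Big)\qquad(\xi\in\mathbb R^{N+1}).\tag{5}$$
Finally, $\sum_{i\ge1}L^\alpha_{ii}+z\cdot L^\alpha z+L^\alpha_{00}/(1+T^2)\le C(1+|p_\alpha|+T^b)$.

**(H6) Reactions.** The vector $r=(0,r_1,\dots,r_N)$ satisfies $\sum r_i=0$, $r\cdot z\le0$ when $a>0$, and $|r|\le C(1+|\max_\alpha p_\alpha|+T^b)$.

**Examples.** For $\gamma\ge2$ and $A_\alpha,c_{\alpha i}>0$, (H2) holds for
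$$\tilde f_\alpha=A_\alpha|\rho|^\gamma+\sum_i\rho_i(q_{\alpha i}+k_{\alpha i}T-c_{\alpha i}T\log T)+p^0_\alpha .$$
The constants $q_{\alpha i}$ and $k_{\alpha i}$ encode latent heats and solubilities and are arbitrary.

The Fick and Maxwell–Stefan laws with positive binary coefficients give
$$\xi\cdot L^\alpha\xi\asymp s_\alpha d(T)\sum_{i\ge1}\rho_i^\alpha(\xi_i-y\cdot\xi)^2,\qquad y=\rho^\alpha/|\rho^\alpha|,$$
with $\Lambda^\alpha$ continuous in $y$. They satisfy (H5) if the diffusivity is continuous and $0<d(T)\le C\min(1,T^2)$, as for an Arrhenius law. The entries $L^\alpha_{0j}$ allow Soret and Dufour effects.

A phase with $I_\alpha=\emptyset$ and constant $f_\alpha$ is the air of Richards' model. The free energies and exponents of [1] satisfy (1), (H1) and (H2).

### 2.3 Onsager form

Throughout, $\nabla$ is the approximate gradient in $x$. It agrees with the weak gradient of a Sobolev function and obeys the chain rule. It is also local: functions that agree on a measurable set have the same gradient a.e. there.

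Call a measurable field $Y$ *regular* if $T$, and each $\rho^\alpha$ on $\{s_\alpha>0\}$, are approximately differentiable a.e. Then $F$ is defined a.e., with $v_\alpha=J^\alpha=0$ on $\{s_\alpha=0\}$. For a present phase and $j\in I_\alpha$, put
$$d_j^\alpha=R_j\nabla\rho_j^\alpha+\rho_j^\alpha\nabla(\partial_j\tilde f_\alpha/T).\tag{6}$$
This equals $\rho_j^\alpha\nabla z_j$ where $\rho_j^\alpha>0$ and vanishes a.e. where $\rho_j^\alpha=0$.

Define $(D\psi)_0=\nabla\psi_0$ and $(D\psi)_i=\nabla\psi_i+\psi_0g$. The Gibbs–Duhem identity $\nabla p_\alpha=T\sum_jd_j^\alpha+T(e_\alpha+p_\alpha)\nabla z_0$ gives $\nabla p_\alpha-|\rho^\alpha|g=T\,h^\alpha\cdot Dz$. Therefore
$$F=-\mathbb M\,Dz,\qquad \mathbb M=\sum_\alpha\big(T\lambda_\alpha(h^\alpha\otimes h^\alpha)K+L^\alpha\big)+\kappa T^2\,\mathbf e_0\otimes\mathbf e_0 .$$
The entropy produced by transport is
$$\sigma=Dz\cdot\mathbb MDz=\sum_\alpha\Big(\frac{\lambda_\alpha}{T}\big|K^{1/2}(\nabla p_\alpha-|\rho^\alpha|g)\big|^2+\nabla z\cdot L^\alpha\nabla z\Big)+\kappa|\nabla\log T|^2 .$$
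For the reactions put $\sigma_r=-r\cdot z$ on $\mathcal Y^\circ$ and $\sigma_r=0$ elsewhere.

## 3. A substitute for the global pressure

**Lemma 2.** *Assume (H3). There are locally Lipschitz maps $P:\mathbb R^M\to\mathbb R$ and $s^\delta:\mathbb R^M\to\mathbb R^M$, $0<\delta<1$, whose values are determined by $s(p)$ and the pressures of the present phases, and there are numbers $\epsilon_\alpha,\epsilon(\delta)>0$, such that:*

1. *$P(p+t\mathbf 1)=P(p)+t$, $s^\delta(p+t\mathbf 1)=s^\delta(p)$, and $|s^\delta_\alpha-s_\alpha|\le\delta$.*
2. *$|P-\max_\alpha p_\alpha|\le C$, and for each $p$ some $\alpha$ has $s_\alpha\ge\epsilon_\alpha$ and $|p_\alpha-P|\le C$.*
3. *If each $p_\alpha(x)$ is approximately differentiable a.e. on $\{s_\alpha>0\}$, then a.e.*
$$|\nabla P(p)|\le C\sum_{\alpha:\,s_\alpha\ge\epsilon_\alpha}|\nabla p_\alpha|,\qquad |\nabla s^\delta(p)|\le C_\delta\sum_{\alpha:\,s_\alpha\ge\epsilon(\delta)}|\nabla p_\alpha| .$$

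*In case (a) one may take $\epsilon_\alpha=s^*_\alpha$ for any $s^*\in\Delta$ with positive entries.*

*Proof.* For part 3 it suffices, by locality, to cover $\mathbb R^M$ by finitely many Borel sets on each of which the map equals a Lipschitz function of the indicated pressures.

**Case (a).** Choose $\pi_\alpha\in\partial\Pi_\alpha(s_\alpha^*)$ and put
$$P(p)=\max_\alpha\,(p_\alpha-\pi_\alpha).$$
We claim that every maximizing $\alpha$ has $s_\alpha\ge s_\alpha^*$. Otherwise some $\beta$ has $s_\beta>s^*_\beta$. Transfer a small saturation $t$ from $\beta$ to $\alpha$. By convexity, $s\cdot p-\Pi(s)$ changes by at least $t(p_\alpha-\pi_\alpha)-t(p_\beta-\pi_\beta)\ge0$. This contradicts uniqueness of $s(p)$. All assertions about $P$ follow.

Let $\epsilon=\epsilon(\delta)=\delta/M$, and let $s^\delta(p)$ maximize $s\cdot p-\Pi(s)$ over $\{s\in\Delta:s_\alpha\ge\epsilon\text{ for all }\alpha\}$. We claim that
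$$s^\delta_\alpha\le\max(s_\alpha,\epsilon).\tag{7}$$
If this fails for $\alpha$, some $\beta$ has $s^\delta_\beta<s_\beta$. Transfer a small amount from $\beta$ to $\alpha$ in $s$, and the same amount from $\alpha$ to $\beta$ in $s^\delta$. Both new vectors are admissible. The linear terms cancel, so by convexity the sum of the two objectives does not decrease. This again contradicts uniqueness.

By (7), $\sum_\alpha(s_\alpha^\delta-s_\alpha)_+\le\delta$, which gives part 1. Also, if $s_\beta(p)<\epsilon$ for all $\beta$ in a set $B$, then $s_\beta^\delta=\epsilon$ for $\beta\in B$. Then $s^\delta(p)$ is the maximizer on this face, which is a Lipschitz function of $(p_\alpha)_{\alpha\notin B}$ alone. This gives part 3.

**Case (b).** For a set $A$ of phases let $q_A(s)=(\partial_\alpha\Pi(s)-\partial_\beta\Pi(s))_{\alpha,\beta\in A}$. Call a Lipschitz map $G$ on $\Delta$ *adapted at $s^0$* if near $s^0$ it is a Lipschitz function of $q_A(s)$, where $A=\operatorname{supp}s^0$. We show that any Lipschitz $G$ is a uniform limit of maps adapted at every point.

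Treat the faces of $\Delta$ one at a time, in order of increasing dimension. Let $\Gamma$ be the face with vertex set $A$, and suppose $G$ is adapted at all points of the faces already treated. These include the relative boundary $\partial\Gamma$. Put
$$\omega(s)=\operatorname*{argmax}_{s'\in\Gamma}\big(s'\cdot\nabla\Pi(s)-\Pi(s')\big).$$
This is a Lipschitz function of $q_A(s)$ and is the identity on $\Gamma$.

Let $s^0\in\partial\Gamma$ have support $B$. For $s$ near $s^0$ the $B$-coordinates of $\omega(s)$ are positive, so optimality gives $q_B(\omega(s))=q_B(s)$. Hence $G\circ\omega=G$ on an open neighbourhood $\mathcal N$ of $\partial\Gamma$.

Take a Lipschitz cutoff $\chi$ equal to $1$ near $\Gamma\setminus\mathcal N$ and supported very close to this compact set, away from the faces already treated. Replace $G$ by $G+\chi(G\circ\omega-G)$. The new map equals $G\circ\omega$ near $\Gamma$, is unchanged near the earlier faces, and is as close to $G$ as we wish. This completes the induction.

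Apply this to the identity map to obtain an everywhere adapted $G^\delta$ with $|G^\delta_\alpha(s)-s_\alpha|\le\delta$. Put $s^\delta(p)=G^\delta(s(p))$. If the phases in $A$ are present, then $q_A(s(p))=(p_\alpha-p_\beta)_{\alpha,\beta\in A}$. A finite cover of $\Delta$ therefore gives part 3 for $s^\delta$.

Finally, with $\delta=1/(4M)$, put
$$P=\frac{\sum_\alpha(s_\alpha^\delta-2\delta)_+\,p_\alpha}{\sum_\alpha(s_\alpha^\delta-2\delta)_+}.$$
The denominator is at least $\delta$, and only phases with $s_\alpha>\delta$ contribute. Since $\nabla\Pi$ is bounded, every present phase satisfies $p_\alpha\ge\max_\beta p_\beta-C$. Parts 1–3 for $P$ follow. ∎

Under the second alternative of (H4) we take $\epsilon_\alpha=s_\alpha^*$. So in all cases $\lambda_\alpha\ge c$ on $\{s_\alpha\ge\epsilon_\alpha\}$.

## 4. Main results

We use the state functions
$$W=1+|P|+e_r(T),\qquad V=\max\{1,\ T^{b/2},\ P_+^{\,b/(b+1)}\},$$
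$$\zeta_\delta=\min\{1,(\delta^{-1}-V-|\log T|)_+\},\qquad \theta^\delta_\alpha=\zeta_\delta\,(s^\delta_\alpha-2\delta)_+ .$$
The sets $\{\theta_\alpha^{1/k}>0\}$, $k\ge2$, have union $\{s_\alpha>0\}$. Write $Q=\Omega\times(0,t_*)$ and $L^qX=L^q(0,t_*;X(\Omega))$. By $L^{1+}$ we mean $L^q(Q)$ for some $q>1$.

**Definition.** A measurable $Y:\Omega\times(0,\infty)\to\mathcal Y$ is a *weak solution* with datum $Y_{\rm in}$ if the following hold for every $t_*$.

**(W1)** $W,\log T\in L^\infty L^1$. The functions $V$, $\log T$, $\theta^\delta_\alpha$, $\theta_\alpha^\delta\rho^\alpha$ and $\chi(Y)$ lie in $L^2H^1$, for all $\alpha$, $\delta$ and $\chi\in C_c^1(\mathcal Y^\circ)$. In particular, $Y$ is regular. Moreover, $\sigma+\sigma_r\in L^1(Q)$.

**(W2)** For all $\psi\in C_c^\infty(\overline\Omega\times[0,\infty);\mathbb R^{N+1})$ with $\nabla\psi_0=0$,
$$\iint\big(u\cdot\partial_t\psi+F\cdot D\psi+r\cdot\psi\big)+\int u_{\rm in}\cdot\psi(0)=0.\tag{8}$$

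**(W3)** For all $0\le\varphi\in C_c^\infty(\overline\Omega\times[0,\infty))$,
$$\iint\big(S\,\partial_t\varphi-(z\cdot F)\cdot\nabla\varphi+(\sigma+\sigma_r)\varphi\big)+\int S_{\rm in}\varphi(0)\le0.\tag{9}$$

These are the local mass balances, conservation of total energy and the local entropy inequality, as in [1, 12]. Lemma 3 below shows that all integrals converge.

**Theorem 1 (existence).** *Assume (1) and (H1)–(H6). For every measurable $Y_{\rm in}$ with $E_{\rm in},S_{\rm in}\in L^1(\Omega)$ there is a global weak solution. If in addition $e_r(T)\ge cT^4$, this solution has $F_0\in L^{1+}$ and satisfies (8) for all test functions $\psi$, so the local energy balance holds too.*

The datum may contain vacuum, absent phases and absent components.

**Theorem 2 (weak–strong uniqueness).** *Assume (1) and (H1)–(H6). Let $\bar z:\overline Q\to\mathcal Y^\circ$ be a Lipschitz solution of (4), meaning that*
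$$\int_\Omega(\partial_t\bar u\cdot\psi-\bar F\cdot D\psi-\bar r\cdot\psi)=0\quad\text{for all }\psi\in H^1(\Omega)^{N+1}\text{ and a.e. }t.\tag{10}$$
*Suppose that near the range of $\bar z$, uniformly in $x$, the map $u$ is $C^{1,1}$ in $z$ and $\mathbb M,r$ are Lipschitz in $z$. For any weak solution $Y$ put*
$$H=\Psi(\bar z)-\bar z\cdot u-S\ge0,\qquad \mathcal E(t)=\int_\Omega\bar TH .$$
*Then $\mathcal E(t)\le C\mathcal E(0)$ for a.e. $t<t_*$. If $Y_{\rm in}=\bar Y(0)$, then $Y=\bar Y$ a.e. in $Q$.*

The strong solution may contain phase boundaries. For example, $s(p)$ is $C^{1,1}$ across them for van Genuchten's law with exponent $n>2$.

**Theorem 3 (incompressible phases).** *Let $\Omega,\Phi,K$ be as in (H1). Assume (H3), with $\Pi_\alpha\in C^1(0,1)$ in case (a). Let $\lambda_\alpha\in C(\Delta)$ be nonnegative, and positive exactly where $s_\alpha>0$. Let $\varrho_\alpha$ be constant densities and $p^*_\alpha=\varrho_\alpha\, g\cdot x$.*

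*For every measurable $s_{\rm in}:\Omega\to\Delta$ there are $s:\Omega\times(0,\infty)\to\Delta$ and pressures $p_\alpha$, defined on $\{s_\alpha>0\}$, with the following properties for every $t_*$.*

1. *$p_\alpha-p_\beta=\partial_\alpha\Pi(s)-\partial_\beta\Pi(s)$ wherever two distinct phases $\alpha,\beta$ are present.*
2. *$P$, $s^\delta$ and $(s^\delta_\alpha-2\delta)_+(p_\alpha-P)$, computed from the present phases as in Lemma 2, lie in $L^2H^1$.*
3. *The velocities $v_\alpha=-\lambda_\alpha(s)K\nabla(p_\alpha-p_\alpha^*)$, extended by zero, lie in $L^2(Q)$. They satisfy $\Phi\partial_ts_\alpha+\operatorname{div}v_\alpha=0$ weakly, with zero normal flux and datum $s_{\rm in}$.*
4. *With $\sigma=\sum_\alpha\lambda_\alpha|K^{1/2}\nabla(p_\alpha-p^*_\alpha)|^2$, for a.e. $t$,*
$$\int\Phi(\Pi(s)-s\cdot p^*)(t)+\int_0^t\!\!\int\sigma\le\int\Phi(\Pi(s_{\rm in})-s_{\rm in}\cdot p^*).$$

## 5. Pointwise estimates

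**Lemma 3.**

*(a) The sets $\{V+|\log T|\le k\}$ are compact in $\mathcal Y$, and*
$$cV^{2/b}\le W\le CV^4,\qquad |u|\le CW,\qquad E\ge cW-C,\qquad |S|\le C(W+V^{1-1/b}|\log T|).$$
*For $\bar z$ in a compact subset of $\{z_0<0\}$,*
$$-\bar z\cdot u-S\ge c(W+|\log T|)-C.\tag{11}$$

*(b) Every regular field satisfies*
$$|\nabla P|\le C(\sqrt{T\sigma}+V),\qquad |\nabla\log T|^2+|\nabla V|^2\le C(\sigma+V^2),\tag{12}$$
$$\sum_{i\ge1}|F_i|+|z\cdot F|\le CV\sqrt\sigma,\qquad |r|\le CV^2.\tag{13}$$

*(c) Where $Y$ lies in a given compact subset of $\{s_\alpha>0\}$, we have $|\nabla\rho^\alpha|^2\le C(1+\sigma)$. On compact subsets of $\mathcal Y^\circ$, $\mathbb M$ is uniformly positive definite. The gradients of $\theta_\alpha^\delta$, $\theta_\alpha^\delta\rho^\alpha$ and $\chi(Y)$ are bounded by $C(1+\sqrt\sigma)$, with $C$ depending on $\delta$ or $\chi$.*

*Proof.* (a) By (H2) and Lemma 2, $P\ge-C$, and every phase, present or not, satisfies
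$$|\rho^\alpha|^\gamma+|p_\alpha|+|e_\alpha|\le C(1+|P|)\le CV^{(b+1)/b}.\tag{14}$$
Together with (2) this gives the compactness. With (1) it gives $|\rho^\alpha|\le CV^{1-1/b}$. The bounds on $W$, $u$ and $S$ follow, since $cT\le e_r\le C(1+T^4)$ and $|\eta_r|\le C(1+|\log T|+e_r)$. The phase in part 2 of Lemma 2 has $s_\alpha e_\alpha\ge c|P|-C$, so $E\ge cW-C$.

Since $\eta_\alpha$ is nondecreasing in $T$, we have $\eta_\alpha\le CW^{1/\gamma}(1+\log W)$. For any $\varepsilon>0$, (H1) gives $\eta_r\le\varepsilon e_r+C_\varepsilon-c(\log T)_-$. Finally $m_i\le CW^{1/\gamma}$ and $(\log T)_+\le CW$. These bounds prove (11).

(b) The bound on $\nabla P$ follows from Lemma 2 and the formula for $\sigma$. Heat conduction gives $|\nabla\log T|^2+|\nabla T^{b/2}|^2\le C\sigma$. Where $V=P^{b/(b+1)}$, we have $P\ge1$ and $T\le P^{2/(b+1)}$, so
$$|\nabla V|^2\le P^{-2/(b+1)}|\nabla P|^2\le C(\sigma+V^2).$$
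This proves (12).

For (13) use the Cauchy–Schwarz inequality $|\xi\cdot F|^2\le|\xi\cdot\mathbb M\xi|\,\sigma$ with $\xi=\mathbf e_i$ and $\xi=z$. The diffusion and conduction parts of $\xi\cdot\mathbb M\xi$ are at most $CV^2$ by (H5). Since $z\cdot h^\alpha=-\eta_\alpha$, the Darcy parts are at most $CT(|\rho^\alpha|^2+\eta_\alpha^2)$. Now
$$(1+T)(1+|\rho^\alpha|)^2\le CV^{2/b+2(b+1)/(b\gamma)},$$
and the exponent is less than $2$ by (1). This leaves room for the logarithms in $\eta_\alpha$, because $T\log^2T$ is bounded for $T\le1$. The bound on $r$ follows from (H6) and (14).

(c) Let $s_\alpha(Y)>0$ and $j\in I_\alpha$. By (H4), some phase $\beta$ with $j\in I_\beta$ has $\lambda_\beta\ge c$ on a compact neighbourhood of $Y$. There $\xi\cdot\mathbb M\xi$ controls $|\xi_0|^2$, $|h^\beta\cdot\xi|^2$ and $\xi\cdot L^\beta\xi$, for $\xi\in(\mathbb R^3)^{N+1}$. By (5) it controls $|\rho^\beta_j\xi_j|^2$. By (2), $\rho^\alpha_j\asymp a_j\asymp\rho_j^\beta$ locally. Hence on compact subsets of $\{s_\alpha>0\}$,
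$$|\xi_0|^2+\sum_{j}|\rho_j^\alpha\xi_j|^2\le C\,\xi\cdot\mathbb M\xi .$$
This gives positive definiteness on $\mathcal Y^\circ$. With $\xi=Dz$ it gives $|\nabla T|^2+|d^\alpha|^2\le C(1+\sigma)$.

In (6), the matrix multiplying $\nabla\rho^\alpha$ is $(R_j\delta_{jk}+\rho_j\partial_{jk}\tilde f_\alpha/T)$. It has the same determinant as $(R_j\delta_{jk}+\sqrt{\rho_j\rho_k}\,\partial_{jk}\tilde f_\alpha/T)$, by similarity for $\rho>0$ and by continuity in general. So it has a continuous inverse by (H2). This bounds $\nabla\rho^\alpha$, and hence $\nabla p_\alpha$. The last assertion follows from Lemma 2 and (12). ∎

We also use two consequences of Hölder's inequality and the embedding $H^1\subset L^6$. For $v,X\ge0$ and $\varepsilon>0$,
$$\int v^2\le\varepsilon\int|\nabla v|^2+C_\varepsilon\Big(\int v^{2/b}\Big)^b,\qquad \int v^2X^{2/3}\le C\|v\|_{H^1}^2\Big(\int X\Big)^{2/3}.\tag{15}$$

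## 6. Proof of Theorem 1

### Step 1. The scheme

Let $0<\tau<1$. Put $r_\tau=r/(1+\tau|r|)$ and
$$\langle z,\psi\rangle_\tau=\tau(z,\psi)_{L^2}+\tau^2(z,\psi)_{H^3}.$$
The hydrostatic state $z^*=(-1,g\cdot x,\dots,g\cdot x)$ satisfies $Dz^*=0$ and $r\cdot z^*=0$.

Let $U^0=u_{\rm in}$ and $S^0=S_{\rm in}$. For $k\ge1$ we add a small radiation term:
$$U^k=u(z^k)+3\tau T_k^4\,\mathbf e_0,\qquad S^k=S(z^k)+4\tau T_k^3,\qquad T_k=-1/z_0^k .$$
Thus $U^k$ is the gradient at $z^k$ of the convex function $\Psi+\tau T^3$. We seek $z^k\in H^3(\Omega)^{N+1}$, with $z_0^k<0$ on $\overline\Omega$, such that for all $\psi\in H^3$
$$\int\frac{U^k-U^{k-1}}\tau\cdot\psi+\int D\psi\cdot\mathbb M(z^k)Dz^k+\langle z^k,\psi\rangle_\tau=\int r_\tau(z^k)\cdot\psi.\tag{16}$$

Given $\hat z\in C(\overline\Omega)^{N+1}$ with $\hat z_0<0$, consider the strictly convex functional
$$\mathcal J(z)=\frac1\tau\int(\Psi(z)+\tau T^3-U^{k-1}\cdot z)+\frac12\int Dz\cdot\mathbb M(\hat z)Dz+\frac12\langle z,z\rangle_\tau-\int r_\tau(\hat z)\cdot z .$$
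The function $\Psi$ has an affine minorant, $U^{k-1}\in L^1$, and $r_\tau$ is bounded. So $\mathcal J(z)\le\mathcal J(z^*)$ forces $z$ into
$$\mathcal C=\Big\{z:\ z_0<0,\ \|z\|_{H^3}\le R,\ \int|z_0|^{-3}\le R\Big\},$$
with $R$ independent of $\hat z$.

The elements of $\mathcal C$ are uniformly Lipschitz. The integral of $(\varepsilon+|x|)^{-3}$ over a cone with vertex $0$ diverges as $\varepsilon\to0$, so they satisfy $z_0\le-c(R)<0$. Thus $\mathcal C$ is convex and compact in $C(\overline\Omega)^{N+1}$.

It follows that $\mathcal J$ has a unique minimizer, which lies in $\mathcal C$ and solves the Euler–Lagrange equation. If $\hat z$ converges uniformly in $\mathcal C$, the functionals converge uniformly on $\mathcal C$, so the minimizers converge by uniqueness. Schauder's theorem gives a solution of (16).

### Step 2. Uniform bounds

By (3) and the inequality $4T'^3-3T'^4/T\le T^3$ for $T'\ge0$,
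$$z^k\cdot(U^k-U^{k-1})\ge-(S^k-S^{k-1})\qquad(k\ge1).\tag{17}$$
Test (16) with $z^k-z^*$, sum over $k$, and use (17), (11) and (H6). The piecewise constant interpolants satisfy, uniformly in $\tau$,
$$\sup_{t\le t_*}\int(W+|\log T|+\tau T^4)+\iint_Q(\sigma-r_\tau\cdot z)+\int_0^{t_*}\langle z,z\rangle_\tau\le C.\tag{18}$$

By (12) and the first inequality of (15) with small $\varepsilon$, $V$ is bounded in $L^2H^1$. So is $\log T$, by Poincaré's inequality. Lemma 3(c) bounds the other functions in (W1). The second inequality of (15) gives
$$\iint_QV^2(W+\tau T^4)^{2/3}\le C.\tag{19}$$
Hence $V^{2+4/(3b)}$ and $W^{7/6}$ are bounded in $L^1(Q)$. By Lemma 3,
$$u,\ S,\ r_\tau,\ F_1,\dots,F_N,\ z\cdot F\quad\text{are bounded in }L^{1+}.\tag{20}$$

The artificial terms vanish as $\tau\to0$. Indeed, $\tau T^4\le\tau^{1/3}V^2(\tau T^4)^{2/3}$, so $\tau T^4$ and $\tau T^3$ tend to zero in $L^1(Q)$. Also $\int|\langle z,\psi\rangle_\tau|\,dt\le C_\psi\sqrt\tau$ for smooth $\psi$.

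Testing (16) with $\varphi z^k$, where $\varphi\ge0$ is smooth, and using (17) gives
$$\int\frac{S^k-S^{k-1}}{\tau}\varphi+\int(z^k\cdot F^k)\cdot\nabla\varphi\ge\int(\sigma^k-r_\tau\cdot z^k)\varphi-C_\varphi\tau^2\|z^k\|_{H^3}\|z^k\|_{H^2}.\tag{21}$$
Since $\|z\|_{H^2}\le C\|z\|_{H^3}^{2/3}\|z\|_{L^2}^{1/3}$, the time integral of the error term is at most
$$C\Big(\tau^2\int\|z\|_{H^3}^2\Big)^{5/6}\Big(\tau^2\int\|z\|_{L^2}^2\Big)^{1/6}\le C\tau^{1/6}.$$

### Step 3. Convergence of the states

We use a variant of the Aubin–Lions argument.

**Lemma 4.** *Let $f_n$ be bounded in $L^1(Q)$. Suppose that:*

1. *for each $\varepsilon>0$ there is a sequence $\tilde f_n$, bounded in $L^2H^1$, with $\limsup\|f_n-\tilde f_n\|_{L^1}\le\varepsilon$;*
2. *for each $0\le\varphi\in C_c^\infty(\Omega)$, the functions $\int f_n\varphi\,dx$ are bounded in $BV(0,t_*)$.*

*Then a subsequence converges a.e.*

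*Proof.* Let $\Omega'\Subset\Omega$ and let $\omega_h\ge0$ be a mollifier in $x$. For each $x\in\overline{\Omega'}$, the functions $(f_n*\omega_h)(x,\cdot)$ are precompact in $L^1(0,t_*)$. They are also equi-Lipschitz in $x$ with values in this space. By Arzelà–Ascoli, $f_n*\omega_h$ is precompact in $L^1(\Omega'\times(0,t_*))$. In that space, $\limsup_n\|f_n*\omega_h-f_n\|\le2\varepsilon+C_\varepsilon h$. So $f_n$ is precompact there. ∎

Let $\tau_n\to0$, with interpolants $Y_n$. We apply Lemma 4 to $m_i(Y_n)$ and to $S(Y_n)+4\tau_nT_n^3$.

Condition 2 for the masses follows from (16) and (20). For the entropy, (21) bounds the sum of the negative increments of $\int S^k\varphi$. This quantity starts from a fixed value and is bounded above, by (11) and (18). So its total variation is bounded.

For condition 1, first multiply by $\zeta_{\delta_0}(Y_n)$. By (18), (20) and Chebyshev's inequality, the $L^1$ error is uniformly small for small $\delta_0$. On the compact support of $\zeta_{\delta_0}$, make three replacements:

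* replace $s_\alpha$ by $(s^\delta_\alpha-2\delta)_+$;
* replace $\eta_\alpha$ by a uniformly close $C^1$ function of $(\rho^\alpha,T)$;
* replace $\Phi$ by a smooth function close to it in $L^1$.

The additional error is as small as we wish. The resulting sequence is bounded in $L^2H^1$ by Lemmas 2 and 3.

So $(m,S)(Y_n)$ converges a.e. along a subsequence. Let $G$ be a state function, $\mathcal K\subset\mathcal Y$ compact and $\varepsilon>0$. By Lemma 1 and compactness there is $\varepsilon'>0$, uniform in $\Phi$, such that
$$Y,Y'\in\mathcal K,\quad|m-m'|+|S-S'|<\varepsilon'\quad\Longrightarrow\quad|G(Y)-G(Y')|<\varepsilon .$$
By (18), the measure of $\{Y_n\notin\mathcal K\}$ is uniformly small for large $\mathcal K$. Hence $G(Y_n)$ is Cauchy in measure.

Pass to a subsequence, diagonal in $t_*$, along which $V$, $\log T$, $s$ and all $s_\alpha\rho^\alpha$ converge a.e. to finite limits. At a.e. point, the sequence $Y_n$ is then precompact and all its limit points are equivalent.

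Define $Y$ by $T=\lim T_n$, with $a_i=\lim a_{n,i}$ if $\lim m_{n,i}>0$ and $a_i=0$ otherwise. The limit of $a_{n,i}$ exists in the first case by (2). The state $Y$ arises from any limit point by setting to zero the fugacities of absent components. This leaves the present phases unchanged and can only lower the pressures of absent phases, so it does not change $s$. Thus $Y$ is measurable and equivalent to every limit point. Consequently,
$$G(Y_n)\to G(Y)\quad\text{a.e., for every state function }G.\tag{22}$$
The same holds for $\rho^\alpha$ on $\{s_\alpha>0\}$, for $\Lambda^\alpha$ on $\{s_\alpha\rho^\alpha\neq0\}$, and for $z_i$ on $\{m_i>0\}$. Here and below these sets refer to the limit $Y$.

The functions listed in (W1) therefore converge weakly in $L^2H^1$ to the correct limits. Fatou's lemma gives $W,\log T\in L^\infty L^1$. By (20), $u$, $S$ and $r_\tau$ converge in $L^1(Q)$.

### Step 4. Convergence of the fluxes

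Write $f_n\rightsquigarrow f$ on a set $Z$ if, after removing from $Z$ a set of arbitrarily small measure, $f_n\rightharpoonup f$ weakly in $L^2$. By Egorov's theorem, this convergence is preserved under multiplication by a.e. convergent factors and addition of a.e. convergent terms. Likewise,
$$|f_n|^2\le c_n\sigma_n\ \text{ and }\ c_n\to0\text{ a.e.}\quad\Longrightarrow\quad f_n\rightsquigarrow0.\tag{23}$$

We have $\nabla T_n=T_n\nabla\log T_n\rightsquigarrow\nabla T$. With $\theta=\theta^\delta_\alpha$, the formula $\nabla\rho^\alpha=(\nabla(\theta\rho^\alpha)-\rho^\alpha\nabla\theta)/\theta$ gives $\nabla\rho_n^\alpha\rightsquigarrow\nabla\rho^\alpha$ on $\{\theta>0\}$, and hence on $\{s_\alpha>0\}$.

*Darcy fluxes.* Since $p_\alpha$ is $C^1$ in $(\rho,T)$ up to $\rho_i=0$, we get $h_n^\alpha v_{\alpha,n}\rightsquigarrow h^\alpha v_\alpha$ on $\{s_\alpha>0\}$. On $\{s_\alpha=0\}$ use (23) and $|h^\alpha v_\alpha|^2\le CT\lambda_\alpha|h^\alpha|^2\sigma$. The coefficient here is a state function that vanishes at $Y$.

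*Diffusion fluxes.* On $\{s_\alpha\rho^\alpha\ne0\}$, pass to the limit in
$$J^\alpha_i=-L^\alpha_{i0}\nabla z_0-\sum_{j\in I_\alpha}\Lambda^\alpha_{ij}d^\alpha_j$$
using (6). On the complement, use (23) and $|J^\alpha|^2\le|L^\alpha|\sigma$. Thus $F_n\rightsquigarrow F$ on $Q$.

*Entropy flux.* We have $z_{n,i}F_{n,i}\rightsquigarrow z_iF_i$ for $i=0$, and on $\{m_i>0\}$ for $i\ge1$. On $\{m_i=0\}$ we have $\mathbb M_{ii}(Y_n)\to0$. Since $|\mathbb M_{ii}|\le Ca_i$ on compact sets, at a.e. such point
$$z_{n,i}^2|\mathbb M_{ii}(Y_n)|\le C|\mathbb M_{ii}(Y_n)|^{1/2}\,a_{n,i}^{1/2}\log^2a_{n,i}\to0 .$$
By (23), $z_{n,i}F_{n,i}\rightsquigarrow0$ there. So $z_n\cdot F_n\rightsquigarrow z\cdot F$. By (20), the mass fluxes and the entropy flux converge weakly in $L^1(Q)$.

*Entropy production.* Positivity of $\mathbb M_n$ gives
$$\sigma_n\ge-2F_n\cdot Dz-Dz\cdot\mathbb M_nDz,$$
where $(Dz)_i$ is taken to be zero on $\{m_i=0\}$. Integrate against $\varphi\ge0$ over sets of almost full measure on which $F_n\rightharpoonup F$, $\mathbb M_n\to\mathbb M$ uniformly, and $Dz$ and $\mathbb M$ are bounded. We obtain $\liminf\iint\sigma_n\varphi\ge\iint\sigma\varphi$. Fatou's lemma treats $\sigma_r$.

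This completes (W1). Summing by parts in time in (16) and (21) and letting $n\to\infty$ gives (W2) and (W3).

### Step 5. The local energy balance

Suppose $e_r\ge cT^4$, so that $T_n$ is bounded in $L^\infty L^4$. We know that $F_{n,0}\rightsquigarrow F_0$ and
$$|F_0|^2\le C\big(T(1+|P|)^2+(1+T^2)V^2\big)\sigma .$$
It suffices to bound the bracket in $L^{1+}$ along the sequence.

Its second term is at most $CV^2W^{1/2}$. For $q>1$ close to $1$ we have $(V^2W^{1/2})^q\le CV^2W^{2/3}$, so (19) applies.

For the first term, (12) bounds $\nabla P$ in $L^2L^{8/5}$. Since $P$ is bounded in $L^\infty L^1$, Sobolev's inequality bounds it in $L^2L^{24/7}$. By interpolation,
$$\|T(1+|P|)^2\|_{L^{12/11}}\le\|T\|_{L^4}\|1+|P|\|_{L^3}^2\le C\|1+|P|\|_{L^{24/7}}^{32/17}.$$
So this term is bounded in $L^{17/16}(Q)$. Hence $F_{n,0}\rightharpoonup F_0$ in $L^{1+}$, and (8) holds for all $\psi$. ∎

## 7. Proof of Theorem 2

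**Coercivity of $H$.** We have
$$\Psi(z)=\frac{\Phi}{T}\max_{s\in\Delta}\big(s\cdot p(z)-\Pi(s)\big)+(1-\Phi)\Big(\eta_r-\frac{e_r}T\Big).$$
Freezing $s$ at its value at a point of $\mathcal Y^\circ$ gives a $C^2$ function that touches $\Psi$ from below there. It is a sum of convex terms. The rock term has second derivative $(1-\Phi)T^2e_r'>0$ in $z_0$. Each $p_\alpha/T$ has gradient $(e_\alpha,\rho^\alpha)$, and its Hessian is positive definite in the variables $z_i$, $i\in I_\alpha$. The present phases contain all components, so the total Hessian is positive definite. Thus $\Psi''\ge c$ near the range of $\bar z$.

Choose $\varepsilon_0$ so that this bound and the regularity assumptions hold on the closed $2\varepsilon_0$-neighbourhood $\mathcal N\subset\mathcal Y^\circ$ of the range. Put $w=z-\bar z$. Let $\mathcal G\subset Q$ be the set where $|w|<\varepsilon_0$, and let $\mathcal B$ be its complement. Then
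$$H\ge c|w|^2\ \text{ on }\mathcal G,\qquad H\ge cW\ \text{ on }\mathcal B.\tag{24}$$
The second bound follows from (11) when $W+|\log T|$ is large. Otherwise it follows from Lemma 1 and compactness.

**The relative energy inequality.** By approximation, (8) and (9) hold for Lipschitz test functions and up to a.e. time $t$. Use $\psi=\bar T\bar z$ in (8), which is admissible because $\psi_0=-1$. Use $\varphi=\bar T$ in (9).

Take $\chi\in C_c^1(\mathcal Y^\circ)$ equal to $1$ on $\mathcal N$. By (W1), $\xi=\bar T\chi(Y)w$ lies in $L^2H^1$, so it can be used in (10). Combining the three relations gives $\mathcal E(t)\le\mathcal E(0)+\int_0^t\!\int I$, where
$$\begin{aligned}I={}&H\partial_t\bar T+\bar T(\bar u-u)\cdot\partial_t\bar z-F\cdot D(\bar T\bar z)+(z\cdot F)\cdot\nabla\bar T\\&-\bar T(r\cdot\bar z+\sigma+\sigma_r)+\partial_t\bar u\cdot\xi-\bar F\cdot D\xi-\bar r\cdot\xi .\end{aligned}$$

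On $\mathcal G$ we have $\sigma=-F\cdot Dz$ and $\sigma_r=-r\cdot z$. By the symmetry of $\Psi''$,
$$I=H\partial_t\bar T-\bar T\big(u-\bar u-\Psi''(\bar z)w\big)\cdot\partial_t\bar z+(F-\bar F)\cdot D(\bar Tw)+\bar T(r-\bar r)\cdot w .$$
Here $F-\bar F=-\mathbb MDw+O(|w|)$, and $\mathbb M\ge c$ by Lemma 3(c). Young's inequality and (24) give $I\le CH$.

On $\mathcal B$, Lemma 3(c) gives $|\xi|+|D\xi|\le C(1+\sqrt\sigma)$. The term $F\cdot D(\bar T\bar z)$ does not contain $F_0$. So (13) and (24) give $I\le-c\sigma+C(H+V^2)$.

It remains to absorb $V^2$. Let $k=\max_{\mathcal N}V$. The function $v=(V-k)_+$ vanishes on $\mathcal G$. By (15) and (12), on each time slice $\mathcal B_t$,
$$\int_{\mathcal B_t}V^2\le2k^2|\mathcal B_t|+2\int v^2\le2k^2|\mathcal B_t|+C\varepsilon\int_{\mathcal B_t}(\sigma+V^2)+C_\varepsilon\Big(\int_{\mathcal B_t}W\Big)^b .$$
Since $W\in L^\infty L^1$, (24) bounds the first and last terms by $C_\varepsilon\mathcal E(t)$. Taking $\varepsilon$ small yields $\mathcal E(t)\le\mathcal E(0)+C\int_0^t\mathcal E$. Gronwall's lemma and (24) finish the proof. ∎

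## 8. Proof of Theorem 3

Put $s^0=s_{\rm in}$ and $s^k=s(p^k)$, where $p^k\in H^3(\Omega)^M$ solves
$$\int\Phi\frac{s^k-s^{k-1}}\tau\cdot\psi+\sum_\alpha\int\lambda_\alpha(s^k)K\nabla(p_\alpha^k-p_\alpha^*)\cdot\nabla\psi_\alpha+\langle p^k,\psi\rangle_\tau=0\qquad(\psi\in H^3).$$
The map $s(p)$ is the gradient of the convex function $\max_s(s\cdot p-\Pi(s))$. So $p^k$ exists by the minimization and fixed point argument of Step 1, with $p^*$ as comparison function and a ball of $H^3$ as $\mathcal C$.

We have $p^k\cdot(s^k-s^{k-1})\ge\Pi(s^k)-\Pi(s^{k-1})$. Testing with $p^k-p^*$ therefore gives the energy inequality for the interpolants, with the extra term $\frac12\int\langle p,p\rangle_\tau\,dt$ on the left and an error $O(\tau)$ on the right. In particular the $v_\alpha$ are bounded in $L^2(Q)$, and the regularizing term vanishes in the limit.

By Lemma 2,
$$|\nabla P|+|\nabla s^\delta|\le C_\delta(1+\sqrt\sigma).$$
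Part 2 of that lemma and the capillary law give $|p_\alpha-P|\le C_\delta$ on $\{s_\alpha\ge\delta\}$. Hence the functions
$$s^\delta,\qquad (s_\alpha^\delta-2\delta)_+(p_\alpha-P),\qquad P-\frac1{|\Omega|}\int_\Omega P$$
are bounded in $L^2H^1$.

Lemma 4 applies to $\Phi s_\alpha$: approximate it by $\tilde\Phi s^\delta_\alpha$ with $\tilde\Phi$ smooth, and use the scheme for the $BV$ bound. So, along a subsequence, $s_n\to s$ a.e. We may also assume that $P_n$ minus its spatial mean converges weakly in $L^2H^1$, to a function that we call $P$.

Fix a point where $s_n\to s$, and let $A=\operatorname{supp}s$. For distinct $\alpha,\beta\in A$, the differences $p_{n,\alpha}-p_{n,\beta}$ converge to $\partial_\alpha\Pi(s)-\partial_\beta\Pi(s)$. In case (a) this uses that both saturations lie in $(0,1)$. By the construction in Lemma 2, for large $n$ the quantities $s^\delta(p_n)$ and $p_{n,\alpha}-P_n$, $\alpha\in A$, are fixed continuous functions of these differences. So they converge too. Define
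$$p_\alpha=P+\lim_n(p_{n,\alpha}-P_n)\quad\text{on }\{s_\alpha>0\}.$$
Properties 1 and 2 follow.

As in Step 4, dividing by the cutoff $(s_\alpha^\delta-2\delta)_+$ shows that $\nabla p_{n,\alpha}\rightsquigarrow\nabla p_\alpha$ on $\{s_\alpha>0\}$. On $\{s_\alpha=0\}$, the bound $|v_{\alpha,n}|^2\le C\lambda_\alpha(s_n)\sigma_n$ and (23) give $v_{\alpha,n}\rightsquigarrow0$. Hence $v_{\alpha,n}\rightharpoonup v_\alpha$ in $L^2(Q)$. Passing to the limit in the scheme gives property 3, and weak lower semicontinuity gives property 4. ∎
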